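\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1.25in]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{label={\upshape(\roman*)}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}[section]
\newtheorem{exmp}{Example}[section]
\newtheorem{rem}{Remark}[section]

\renewcommand{\Pr}{\operatorname{P}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Q}{\operatorname{Q}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Tail behavior of random growth processes\\ with aggregate shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

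\begin{document}
\maketitle

\begin{abstract}
This article studies the cross-sectional distribution of size when growth is Markov-modulated, asymptotically multiplicative, and subject to aggregate shocks. The Pareto exponent is the root of a Lyapunov exponent, but the exact Pareto law fails. The exponent prevailing near log size $w$ is random, with an error of order $w^{-1/3}$ that follows Chernoff's distribution. As a result, the Hill estimator converges at the cube root of a logarithmic rate, and its usual confidence interval has asymptotic coverage zero. We construct a valid interval that shrinks at the optimal rate, and apply the results to optimal saving under aggregate and capital income risk.
\end{abstract}

\section{Introduction}\label{sec:intro}

This article determines the shape of the upper tail of the cross-sectional size distribution in random growth models with aggregate shocks. Units such as households or firms grow roughly in proportion to their size. Their growth rates depend on a Markov type, on idiosyncratic noise, and on shocks common to all. Common shocks do not average out in a large population, so the fraction $\bar F(w)$ of units with log size above $w$ is a random function. We show that it decays at a nonrandom exponential rate $\alpha$. Our main result is that near any large $w$ the tail is Pareto to high accuracy, but with the wrong exponent $\alpha_w$, and that
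\begin{equation}\label{eq:intro}
w^{1/3}(\alpha_w-\alpha)\Rightarrow(4\kappa^2/\sigma^2)^{1/3}Z .
\end{equation}
Here $\kappa^2$ measures aggregate risk, $\sigma^2$ measures idiosyncratic risk, and $Z$ is the point at which two-sided Brownian motion minus a parabola attains its maximum. We also identify the limit of the whole rescaled tail.

The existing theory of Pareto exponents largely concerns the law of a single unit. \citet{Kesten1973} and \citet{Goldie1991} treat linear and asymptotically linear recursions, and \citet{Reed2001} treats geometric Brownian motion with random death. \citet{BST2022} and \citet{BT2022} add Markov types and obtain the exponent from a dominant eigenvalue. Later extensions include \citet{BT2024} and \citet{AB2026}. One can put an aggregate state into the Markov modulator of these models, but the result is an average over aggregate histories, whereas a cross section is observed under one history. \citet{Toda2026} has recently stressed that this gap prevents the theory from being applied directly to economies with common shocks. The closest earlier work is \citet{Gomez2025}. He shows in an asset pricing model that the random wealth distribution has a tail index governed by the average logarithmic return of top households. Our equation for $\alpha$ extends his principle to Markov types and nonlinear dynamics. The limit \eqref{eq:intro} and its statistical consequences are, to our knowledge, new even for a linear model with one type.

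Those consequences are severe. Pareto exponents are commonly estimated by applying the estimator of \citet{Hill1975} to the $k$ largest of $n$ observations, with a standard error proportional to $k^{-1/2}$. Under aggregate shocks the actual error has order $(\log(n/k))^{-1/3}$, however large $k$ is. No estimator based on one cross section can have an error of smaller order than $(\log n)^{-1/2}$, and we give a simple confidence interval that achieves this order. That aggregate shocks can undermine cross-sectional inference is known in other settings \citep{HKM2020}. Here the reason is that the top of the distribution records only about $\log n$ periods of aggregate history.

Our proofs borrow several devices. The analytic theory of positive random matrix products goes back to \citet{Ruelle1979}; see \citet{DS2023} for its use in local limit theory. The comparison of a nonlinear recursion with a linear one follows \citet{Goldie1991}. The extraction of a binomial component from a sum is in the tradition of \citet{KO1964} and \citet{McDonald1979}. We use that component to show that $\log\bar F$ is almost convex, at exactly the scale needed to differentiate its limit.

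Section \ref{sec:prelim} sets up the model and Section \ref{sec:results} states the results. Section \ref{sec:application} applies them to the distribution of wealth. Appendices \ref{app:clt}--\ref{app:tilt} collect tools, and Appendices \ref{app:proofs} and \ref{app:proofapp} give the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Aggregate shocks}

Let $(\eta_t)_{t\in\mathbb Z}$ be independent and identically distributed shocks with values in a measurable space. We call the whole sequence the \emph{history}, and write $\Pr_\eta$ and $\E_\eta$ for probability and expectation conditional on it. A sequence $(Y_t)$ is \emph{aggregate} if $Y_t=f(\eta_t,\eta_{t-1},\dots)$ for a fixed measurable $f$. Such a sequence is stationary and ergodic.

Let $Y_0^{(i)}$ be obtained from $Y_0$ by replacing $\eta_{-i}$ with an independent copy. Following \citet{Wu2005}, we call a square integrable aggregate sequence \emph{weakly dependent} if
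\[
\sum_{i\ge0}\big(\E\|Y_0-Y_0^{(i)}\|^2\big)^{1/2}<\infty .
\]
Lipschitz functions of stable autoregressions are weakly dependent. So are functions of a stationary, irreducible and aperiodic finite Markov chain, when the chain is constructed by coupling from the past \citep{PW1996}.

\subsection{Random growth with aggregate shocks}

A unit has a size $X_t>0$ and a type $J_t\in\{1,\dots,N\}$. Its growth is described by a multiplier $M_t\ge0$ and a perturbation bound $U_t\ge0$. The value $M_t=0$ represents death and replacement. We take $(\eta_t,X_t,J_t,M_t,U_t)_{t\in\mathbb Z}$ to be stationary. Let $\F_t$ be generated by the history and by the unit's variables up to date $t$. Different units are independent copies given the history, so the upper tail of the cross section at date $0$ is
\[
\bar F(w)=\Pr_\eta(\log X_0>w).
\]

\begin{asmp}[Markov modulation]\label{a:markov}
There is an aggregate sequence $G_t$ of $N\times N$ matrices of measures on $\R$, each row having total mass at most one, such that
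\[
\Pr(J_t=j',\,M_t>0,\,\log M_t\in\diff x\mid\F_{t-1})=G_t(J_{t-1},j',\diff x).
\]
\end{asmp}

\begin{asmp}[Asymptotically proportional growth]\label{a:gibrat}
For some $\delta\in(0,1)$,
\[
|X_t-M_tX_{t-1}|\le U_t(1+X_{t-1})^{1-\delta}.
\]
\end{asmp}

This allows resetting, reflecting barriers, additive income and nonlinear saving rules. The next assumption requires light tails and some idiosyncratic noise. It permits an unbounded common growth factor $\e^{g_t}$.

\begin{asmp}[Regularity]\label{a:reg}
There are positive constants $\bar s,c_0,d_0,C_0$ and real aggregate sequences $g_t$ and $\Gamma_t\ge\e^{|g_t|}$, with all moments of $\Gamma_t$ finite, such that for all $j,j'$:
\begin{enumerate}
\item $\int\e^{\bar s(x-g_t)}G_t(j,j',\diff x)\le C_0$ and $\E(U_t^{\bar s}\mid\F_{t-1})\le C_0\Gamma_t^{\bar s}$;
\item $G_t(j,j',\cdot)$ dominates $c_0$ times Lebesgue measure on some interval of length $2d_0$ contained in $[g_t-C_0,g_t+C_0]$.
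\end{enumerate}
\end{asmp}

For $0<\operatorname{Re}z<\bar s$, let $A_t(z)$ be the matrix with entries $\int\e^{zx}G_t(j,j',\diff x)$. Write $\|\cdot\|$ for the sum of the absolute entries of a matrix. For real $s\in(0,\bar s)$, the Lyapunov exponent
\[
\lambda(s)=\lim_{k\to\infty}\frac1k\log\|A_1(s)\cdots A_k(s)\|
\]
exists almost surely and is nonrandom \citep{FK1960}. It is convex, being a limit of convex functions.

\begin{asmp}[Root and dependence]\label{a:root}
\leavevmode
\begin{enumerate}
\item $\lambda(\alpha)=0$ for some $\alpha\in(0,\bar s)$, and $\lambda(s)<0$ for some $s\in(0,\alpha)$.
\item The sequences $g_t$ and $\e^{-zg_t}A_t(z)$ are weakly dependent, the latter in the supremum norm over a complex neighborhood of $\alpha$.
\item Almost surely, $\bar F(w)>0$ for every $w$.
\end{enumerate}
\end{asmp}

Condition (iii) is necessary for a Pareto tail of any kind. Assumptions \ref{a:markov}--\ref{a:root} are in force throughout.

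\begin{exmp}\label{ex:reed}
(A common shock to growth.) Let $N=1$, and let $D_t$ be a survival indicator that equals zero with probability $p\in(0,1)$. Set
\[
X_t=M_tX_{t-1}+1-D_t,\qquad M_t=D_t\exp(\mu+\nu\eta_t+\sigma\varepsilon_t),
\]
where $\sigma,\nu>0$, the shocks $\eta_t,\varepsilon_t$ are standard normal, and all shocks are independent. The assumptions hold with $g_t=\mu+\nu\eta_t$ and $U_t=1$, and
\[
\lambda(s)=\log(1-p)+\mu s+\tfrac12\sigma^2s^2 .
\]
The unconditional law of $X_t$ has a strictly smaller exponent, found by replacing $\sigma^2$ with $\sigma^2+\nu^2$.
\end{exmp}

\begin{exmp}\label{ex:levy}
(Markov-modulated L\'evy processes.) Take the light-tailed model of \citet{BST2022}, and restart each stopped unit at log size zero. Let a finite aggregate Markov chain select the parameters in force during each unit time interval. Suppose each parameter set has an irreducible generator and at least one state with positive diffusion. Sample at integer dates, with $M_t=0$ if the unit was stopped during the period, $M_t=X_t/X_{t-1}$ otherwise, and $U_t=X_t1(M_t=0)$. Then Assumptions \ref{a:markov}--\ref{a:reg} hold, and $A_t(z)$ is the exponential of their matrix $\Psi(z)+\Pi\odot\Upsilon(z)-\Phi$ for the current parameter set. With only one parameter set, $\lambda$ is their spectral abscissa.
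\end{exmp}

\section{Results}\label{sec:results}

Define
\[
\Lambda_k=\log\|A_{-k+1}(\alpha)\cdots A_0(\alpha)\| .
\]
This measures how favorable the last $k$ periods have been to large units. Three constants govern the tail.

\begin{prop}\label{prop:constants}
The function $\lambda$ is analytic near $\alpha$. The numbers $v=\lambda'(\alpha)$ and $\sigma^2=\lambda''(\alpha)$ are positive, and $\kappa^2=\lim_{k\to\infty}k^{-1}\Var\Lambda_k$ exists and is finite.
\end{prop}

Without aggregate shocks we have $\kappa=0$. \emph{From now on we assume $\kappa>0$.} In Example \ref{ex:reed}, $\kappa=\alpha\nu$. Let $B$ be a standard two-sided Brownian motion with $B(0)=0$. Our first theorem describes the tail on the largest scale.

\begin{thm}\label{thm:global}
As $w\to\infty$,
\begin{equation}\label{eq:global}
\log\bar F(w)=-\alpha w+\Lambda_{\floor{w/v}}+O_p(w^{1/3}).
\end{equation}
The finite-dimensional distributions of $w^{-1/2}(\log\bar F(uw)+\alpha uw)$, $u>0$, converge to those of $\kappa v^{-1/2}B(u)$. Almost surely, $\E_\eta X_0^s$ is finite for $0<s<\alpha$ and infinite for $s\ge\alpha$, and
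\begin{equation}\label{eq:osc}
\liminf_{w\to\infty}\e^{\alpha w}\bar F(w)=0,\qquad\limsup_{w\to\infty}\e^{\alpha w}\bar F(w)=\infty .
\end{equation}
\end{thm}

Thus $\alpha$ is the Pareto exponent, but the two-sided bounds on $\e^{\alpha w}\bar F(w)$ that hold without aggregate shocks both fail.

What an observer of the tail measures is the \emph{local exponent}
\[
\alpha_w=\log\bar F(w)-\log\bar F(w+1).
\]
To describe it, introduce the scales
\begin{equation}\label{eq:scales}
\tau=\frac wv,\qquad h=\frac{(2\sigma^2\kappa w)^{2/3}}{v^2},\qquad a=\kappa\sqrt h,\qquad b=vh .
\end{equation}
Note that $a$ has order $w^{1/3}$, while $b$ and $h$ have order $w^{2/3}$. Define
\[
\Phi(y)=\max_{u\in\R}\{B(u)-(u-y)^2\},
\]
and let $\xi(y)$ be the maximizer, which is almost surely unique for each $y$. The law of $Z=\xi(0)$ is called Chernoff's distribution. It is symmetric and has a density \citep{Chernoff1964,Groeneboom1989}. The following is our main result.

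\begin{thm}\label{thm:local}
As $w\to\infty$, the following hold.
\begin{enumerate}
\item The process
\[
\Phi_w(y)=a^{-1}\big(\log\bar F(w+by)+\alpha(w+by)-\Lambda_{\floor\tau}\big)
\]
converges in distribution, in the Skorokhod space $D(\R)$, to the continuous process $\Phi$.
\item For any $y_1,\dots,y_q\in\R$,
\[
\Big(\frac{\sigma^2w}{4\kappa^2}\Big)^{1/3}(\alpha_{w+by_i}-\alpha)_{i\le q}\Rightarrow(y_i-\xi(y_i))_{i\le q}.
\]
In particular, \eqref{eq:intro} holds.
\item If $r_w=o(w^{2/3})$, then uniformly in $x,x'\in[w-r_w,w+r_w]$,
\[
\log\frac{\bar F(x')}{\bar F(x)}=-\alpha_w(x'-x)+o_p(w^{-1/3})(1+|x'-x|).
\]
\end{enumerate}
\end{thm}

\begin{rem}
The following heuristic explains the scales. Units that began their ascent $k$ periods ago contribute about
\[
\exp\big(-\alpha w+\Lambda_k-(w-vk)^2/(2\sigma^2\tau)\big)
\]
to $\bar F(w)$. Moving $k$ a distance $h$ from $\tau$ costs order $h^2/w$ in the last term, and can gain order $\sqrt h$ in $\Lambda_k$. The two balance when $h$ has order $w^{2/3}$, as in the cube root asymptotics of \citet{KP1990}. The tail near $w$ is therefore dominated by one lucky vintage, of age about $\tau+h\xi(0)$, and $\alpha_w$ is the slope of that vintage's own log tail.
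\end{rem}

\begin{rem}
The process $\Phi$ is the potential of Burgers turbulence with white noise initial data. Its graph consists of parabolic arcs joined at kinks \citep{Groeneboom1989,AE1995}. On the scale $w^{2/3}$, a plot of log rank against log size therefore looks like a chain of lognormal pieces. On smaller scales it is straight by (iii), and nothing in its local shape reveals that its slope is wrong.
\end{rem}

We turn to estimation. Sample $n$ units from the cross section, independently given the history, and let $W_{(1)}\ge\dots\ge W_{(n)}$ be their log sizes. The Hill estimator is
\[
\hat\alpha=\Big(\frac1k\sum_{i=1}^k(W_{(i)}-W_{(k+1)})\Big)^{-1}.
\]

\begin{thm}\label{thm:hill}
Let $k=k_n$ be such that $L=\log(n/k)\to\infty$ and $k/L^{2/3}\to\infty$. Then
\[
L^{1/3}(\hat\alpha-\alpha)\Rightarrow(4\alpha\kappa^2/\sigma^2)^{1/3}Z .
\]
For each fixed $z>0$, the probability that the interval $\hat\alpha(1\pm z/\sqrt k)$ contains $\alpha$ tends to zero.
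\end{thm}

In Example \ref{ex:reed}, the relative error $\hat\alpha/\alpha-1$ is asymptotically distributed as $(4\nu^2/(\sigma^2L))^{1/3}Z$. It depends on the model only through the ratio of aggregate to idiosyncratic variance.

Valid inference is possible if slopes are measured over long stretches of the tail. We use the grouping idea of \citet{IM2010}. Fix an integer $q\ge2$ and set
\[
k_i=\lceil n^{1-i/(q+1)}\rceil\quad(i\le q+1),\qquad \Delta_i=\frac{(q+1)(W_{(k_{i+1})}-W_{(k_i)})}{\log n}\quad(1\le i\le q).
\]
Let $\bar\Delta$ and $s_\Delta^2$ be the sample mean and the unbiased sample variance of $\Delta_1,\dots,\Delta_q$.

\begin{thm}\label{thm:t}
As $n\to\infty$, the variables $\sqrt{\log n}\,(\Delta_i-1/\alpha)$ converge jointly to independent normal variables with mean zero and variance $(q+1)\kappa^2/(\alpha^3v)$. Hence $\sqrt q\,(\bar\Delta-1/\alpha)/s_\Delta$ converges to Student's distribution with $q-1$ degrees of freedom.
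\end{thm}

The resulting interval needs no estimate of $v$, $\sigma$ or $\kappa$, and its length has order $(\log n)^{-1/2}$. This order cannot be improved, even in a model with one unknown parameter.

\begin{prop}\label{prop:minimax}
In Example \ref{ex:reed}, let $p,\sigma,\nu$ be known and fix $\mu_0$. There are $c>0$ and $\mu_n\to\mu_0$ such that all estimators $\tilde\alpha_n$ based on the sample satisfy
\[
\liminf_{n\to\infty}\max_{\mu\in\{\mu_0,\mu_n\}}\Pr_\mu\big(|\tilde\alpha_n-\alpha(\mu)|\ge c/\sqrt{\log n}\big)\ge0.3 .
\]
\end{prop}

These limits are taken in $\log n$. We make no claim about their accuracy at particular sample sizes.

\section{Application to the distribution of wealth}\label{sec:application}

\subsection{Single agent problem}

Consider a saving problem with logarithmic utility and aggregate risk, as in \citet{KS1998}, and with idiosyncratic returns, as in \citet{MST2020}. The aggregate state consists of an irreducible aperiodic finite Markov chain $\omega_t$ and an independent sequence of standard normal shocks $e_t$. The type $J_t$ is an independent Markov chain with transition probabilities $\pi_{jj'}>0$. Gross returns and income are
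\[
R_t=\exp\big(\nu e_t+\mu(\omega_t,J_t)+\varsigma(\omega_t,J_t)\varepsilon_t\big),\qquad Y_t=\exp\big(y(\omega_t,J_t)+\varsigma_Y\varepsilon_t'\big),
\]
where $\nu$, $\varsigma$ and $\varsigma_Y$ are positive, and $\varepsilon_t,\varepsilon'_t$ are independent idiosyncratic standard normal shocks.

In each period an agent dies with probability $p\in(0,1)$. The successor carries on the type process but inherits no wealth. With $D_t$ the survival indicator, wealth obeys
\[
X_t=D_tR_t(X_{t-1}-C_{t-1})+Y_t,\qquad 0<C_t\le X_t .
\]
Agents observe current and past shocks and maximize $\E\sum_t\beta^t\log C_t$. The factor $\beta\in(0,1)$ includes the probability of survival. The optimal rule is nonlinear and has no closed form. \citet{MT2021} show that rules of this kind are asymptotically linear. We need a rate.

\begin{prop}\label{prop:consumption}
There are $\delta\in(0,1)$ and $K<\infty$ such that optimal consumption satisfies
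\[
(1-\beta)X_t\le C_t\le(1-\beta)X_t+KX_t^{1-\delta}.
\]
\end{prop}

\subsection{Partial and general equilibrium}

Suppose first that the return and income processes are exogenous. Since death resets wealth, there is a unique stationary wealth process.

\begin{prop}\label{prop:wealth}
Stationary wealth satisfies Assumptions \ref{a:markov}--\ref{a:root}, where $A_t(s)$ has entries
\[
(1-p)\beta^s\pi_{jj'}\exp\big(s\nu e_t+s\mu(\omega_t,j')+\tfrac12s^2\varsigma(\omega_t,j')^2\big).
\]
Moreover $\kappa\ge\alpha\nu>0$. Hence Theorems \ref{thm:global}--\ref{thm:t} apply to the cross section of wealth.
\end{prop}

The same phenomenon occurs in general equilibrium. Consider a variant of the economies of \citet{CD1996} and \citet{Toda2014}. Agents have logarithmic utility and no labor income. Each runs a linear technology with gross return $\bar R_t\exp(\varsigma_t\varepsilon_t-\varsigma_t^2/2)$. Here $\log\bar R_t$ is a bounded aggregate sequence, and $\varsigma_t$ is a weakly dependent aggregate sequence bounded away from zero and infinity. Agents trade a riskless bond in zero net supply, and estates are divided equally among the newborn.

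All agents choose the same portfolio shares, so the interest rate adjusts until nobody holds bonds. Everyone saves the fraction $\beta$ of wealth, and wealth per head grows by the factor $\beta\bar R_t$. Wealth relative to the average therefore obeys
\[
X_t=D_t\exp(\varsigma_t\varepsilon_t-\varsigma_t^2/2)X_{t-1}+1-D_t .
\]
Our assumptions hold with $g_t=0$, $U_t=1$ and $\log A_t(s)=\log(1-p)+s(s-1)\varsigma_t^2/2$. Writing $\phi=-\log(1-p)$, and $\nu^2$ for the long-run variance of $\varsigma_t^2$, we obtain
\[
\sigma^2=\E\varsigma_t^2,\qquad\alpha=\frac12+\sqrt{\frac14+\frac{2\phi}{\sigma^2}},\qquad\kappa=\frac{\phi\nu}{\sigma^2}.
\]
Shocks to $\bar R_t$ affect everyone equally and leave the tail unchanged. Fluctuations in idiosyncratic risk with positive long-run variance, however small, destroy the exact Pareto law and produce \eqref{eq:intro}.

In richer equilibrium models, prices depend on the whole wealth distribution. Our theorems allow this, since they do not require a finite or Markov aggregate state. The weak dependence of prices must then be verified model by model, which we do not attempt.

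\appendix
\section{Mathematical appendix}

The letters $c$ and $C$ denote positive nonrandom constants that may change from line to line. ``With high probability'' means on a set of histories whose probability tends to one as $w\to\infty$.

\subsection{Weak dependence and Brownian motion}\label{app:clt}

\begin{thm}\label{thm:wu}
Let $Y_t$ be real, weakly dependent and of mean zero, and let $T_k=Y_1+\dots+Y_k$. Then $k^{-1}\Var T_k$ has a finite limit $\kappa_Y^2$, the process $k^{-1/2}T_{\floor{ku}}$ converges in distribution to $\kappa_YB(u)$, and $\E\max_{i\le k}T_i^2\le Ck$.
\end{thm}
\begin{proof}
For the first two claims see \citet[Theorem 3]{Wu2005}. For the last, write $Y_t=\sum_{i\ge0}Y_{t,i}$, where
\[
Y_{t,i}=\E(Y_t\mid\eta_{t-i},\eta_{t-i-1},\dots)-\E(Y_t\mid\eta_{t-i-1},\eta_{t-i-2},\dots).
\]
For each $i$ these are martingale differences in $t$, with $L^2$ norm at most that of $Y_0-Y_0^{(i)}$. Apply Doob's inequality for each $i$ and sum over $i$.
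\end{proof}

By stationarity, the theorem also applies to sums that run forward or backward from any fixed date.

We need one fact about $\Phi$. The function $\Phi(y)+y^2=\max_u\{B(u)-u^2+2uy\}$ is convex, and is differentiable wherever the maximizer is unique. Uniqueness holds almost surely for each $y$ \citep[Lemma 2.6]{KP1990}. So for each $y$, almost surely,
\begin{equation}\label{eq:Phiprime}
\Phi'(y)=2(\xi(y)-y).
\end{equation}

\subsection{Products of positive random matrices}\label{app:products}

\begin{lem}\label{lem:cocycle}
There are $r\in(0,\alpha/4)$ and an aggregate sequence of functions $\ell_t(z)$, holomorphic on $|z-\alpha|<2r$ and real for real $z$, with the following properties.
\begin{enumerate}
\item $|\ell_t(z)-zg_t|\le C$.
\item For $t_0<t_1$, each row sum of $A_{t_0+1}(z)\cdots A_{t_1}(z)$ has the form
\[
\exp\Big(\sum_{t=t_0+1}^{t_1}\ell_t(z)+\varrho(z)\Big),
\]
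where $\varrho$ is holomorphic and $|\varrho|\le C$.
\item $\ell_t(\alpha)$ and $\ell_t'(\alpha)$ are weakly dependent.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\hat A_t(z)=\e^{-zg_t}A_t(z)$. By Assumption \ref{a:reg} and Cauchy's estimate, the entries of $\hat A_t(\alpha)$ lie in a fixed interval $[c,C]$, and $\|\hat A_t(z)-\hat A_t(\alpha)\|\le C|z-\alpha|$ near $\alpha$. Let $1_N$ be the column vector of ones. For a matrix $T$ and a row vector $x$, set $f_T(x)=xT/(xT1_N)$. Let $\mathcal D_\epsilon$ be the convex set of complex row vectors that sum to one and lie within $\ell^1$ distance $\epsilon$ of the unit simplex.

Let $T$ be a product of $q$ real matrices with entries in $[c,C]$. Its row sums differ by a factor of at most $C/c$. By Birkhoff's contraction theorem \citep[ch.~3]{Seneta1981}, its normalized rows differ by at most $C\rho^q$ for a fixed $\rho<1$. Hence there is $\epsilon_0>0$, independent of $q$, such that $f_T$ is within $C\rho^q$ of a constant on $\mathcal D_{2\epsilon_0}$. By Cauchy's estimate we can fix $q$ so that every such $f_T$ is a $1/4$-contraction on $\mathcal D_{\epsilon_0}$. It also maps the simplex into itself.

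Now choose $\epsilon$ small, and then $r$ small. By compactness, for $|z-\alpha|<2r$ every product of $q$ matrices $\hat A_t(z)$ induces a $1/2$-contraction of $\mathcal D_\epsilon$ into itself. Shorter products map the simplex into $\mathcal D_\epsilon$ and map $\mathcal D_\epsilon$ into $\mathcal D_{\epsilon_0}$, and $\operatorname{Re}(x\hat A_t(z)1_N)\ge c$ for $x\in\mathcal D_{\epsilon_0}$. Therefore
\[
x_t(z)=\lim_{i\to\infty}f_{\hat A_{t-i}(z)\cdots\hat A_t(z)}(x)
\]
exists for $x$ in the simplex and does not depend on $x$. The convergence is uniform and geometric, so $x_t$ is holomorphic. Define
\[
\ell_t(z)=zg_t+\log\big(x_{t-1}(z)\hat A_t(z)1_N\big)
\]
with the principal logarithm. Then (i) is immediate. A row sum is a telescoping product of the same one-step factors, with $x_{t-1}$ replaced by a vector at distance $O(2^{-(t-t_0)/q})$ from it. This gives (ii).

Finally, the contraction property shows that changing the matrices changes $\ell_0(z)-zg_0$ by at most $C\sum_{i\ge0}2^{-i/q}$ times the norm of the change in $\hat A_{-i}(z)$, summed term by term. A convolution of summable sequences is summable. So Assumption \ref{a:root}(ii) and Cauchy's estimate give (iii).
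\end{proof}

Write $S_k(z)=\sum_{t=-k+1}^0\ell_t(z)$. Then $\Lambda_k=S_k(\alpha)+O(1)$, and $\lambda(s)=\E\ell_0(s)$ near $\alpha$. On $|z-\alpha|\le r$, Cauchy's estimate bounds $\ell_t'-g_t$, $\ell_t''$, $\ell_t'''$, $\varrho'$ and $\varrho''$ by constants.

\subsection{Marking and tilting}\label{app:tilt}

Fix $d\in[d_0/2,d_0]$. By Assumption \ref{a:reg}(ii), each $G_t(j,j',\cdot)$ is the sum of three nonnegative measures: $c_0$ times Lebesgue measure on an interval of length $d$, its translate by $d$, and a remainder. Call a step \emph{marked} if it is drawn from one of the first two. In a marked step, $\log M_t$ is a base point plus $d$ times a \emph{bit} in $\{0,1\}$. Given everything else, the bits are independent and fair. For real $s$ with $|s-\alpha|\le r$, marked steps with a specified bit account for at least a fraction $c$ of each entry of $A_t(s)$. All these constants are uniform in $d$.

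We apply this construction to the last $m$ periods before date $0$. We do so only for quantities that depend on those periods through $(J_t,M_t)$ alone, so their laws are unaffected. Let $m_0$ and $m_1$ count the bits equal to $0$ and to $1$, and put $m_*=m_0+m_1$.

For $k\ge m$, let $\Q$ be the law with density proportional to $\prod_{t=-k+1}^0M_t^s$ relative to $\Pr(\cdot\mid\F_{-k})$. Put $Y_i=\sum_{t=-k+1}^{-k+i}\log M_t$. By Lemma \ref{lem:cocycle}(ii), the normalizing constant of $\Q$ is at least $c\,\e^{S_k(s)}$, and
\begin{equation}\label{eq:Qmoments}
\E_{\Q}Y_k=S_k'(s)+O(1),\qquad\Var_{\Q}Y_k=S_k''(s)+O(1)\le Ck .
\end{equation}
Under $\Q$, given $\F_{-m}$ and the types, the last $m$ steps are independent, and each is marked with probability at least $c$. Given everything else, the bits are independent with mean $\pi=\e^{sd}/(1+\e^{sd})$.

\subsection{Proofs of results in Section \ref{sec:results}}\label{app:proofs}

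\begin{proof}[Proof of Proposition \ref{prop:constants}]
The function $\lambda(s)=\E\ell_0(s)$ is analytic near $\alpha$, with $v=\E\ell_0'(\alpha)$ and $\sigma^2=\E\ell_0''(\alpha)$. Convexity and Assumption \ref{a:root}(i) give $v>0$. Theorem \ref{thm:wu} gives the existence of $\kappa^2$. Take $m=k$ and $s=\alpha$ in Appendix \ref{app:tilt}. Conditioning on everything but the bits gives $\Var_{\Q}Y_k\ge d^2\pi(1-\pi)\E_{\Q}m_*\ge ck$. Hence $\sigma^2\ge c$, by \eqref{eq:Qmoments} and the ergodic theorem.
\end{proof}

From now on we take $r$ so small that
\begin{equation}\label{eq:drift}
\lambda(\alpha-\gamma)<-3\gamma v/4\qquad\text{for }0<\gamma\le r .
\end{equation}
The proofs of the main theorems rest on four lemmas. The first is an upper bound.

\begin{lem}\label{lem:upper}
Let $\vartheta=\delta\min\{1,\alpha-r\}$. There are a constant $K_0$ and an almost surely finite function $V$ of the history such that
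\begin{equation}\label{eq:upper}
\bar F(x)\le VK^{\bar s}\sum_{k\ge0}(k+1)\exp\big(S_k(s_k)-s_kx+VK^{-\vartheta}k\big)
\end{equation}
for all $x$, all $K\ge K_0$ and all $s_k\in[\alpha-r,\alpha+r]$. Consequently $\E_\eta X_0^s<\infty$ almost surely for $0<s<\alpha$.
\end{lem}
\begin{proof}
Let $K\ge2^{1/\delta}$ and $M_t^+=M_t+2K^{-\delta}U_t$. By Assumption \ref{a:gibrat}, $X_t\le M_t^+X_{t-1}$ if $X_{t-1}>K$, and $X_t\le K(M_t+2U_t)$ otherwise. For $x,y\ge0$ and $\epsilon\le1$ we have $(x+\epsilon y)^s\le x^s+C\epsilon^{\min\{1,s\}}(x+y)^s$. The entries of $A_t(s)$ are at least $c\,\Gamma_t^{-s}$. So Assumption \ref{a:reg} gives
\begin{equation}\label{eq:onestep}
\E\big((M_t^+)^s1(J_t=j')\mid\F_{t-1}\big)\le(1+CK^{-\vartheta}\Gamma_t^C)\,[A_t(s)]_{J_{t-1},j'} .
\end{equation}
Iterating, and using Lemma \ref{lem:cocycle}(ii),
\begin{equation}\label{eq:ksteps}
\E\Big(\prod_{t=-k+1}^0(M_t^+)^s\,\Big|\,\F_{-k}\Big)\le C\exp\Big(S_k(s)+CK^{-\vartheta}\sum_{t=-k+1}^0\Gamma_t^C\Big).
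\end{equation}

Take $s=\alpha-r$ and $K=K_0$ large. By \eqref{eq:drift} and the ergodic theorem, the right side of \eqref{eq:ksteps} tends to zero almost surely. On the event that $X_t>K_0$ for all $t<0$, we have $0<X_0\le X_{-k}\prod_{t=-k+1}^0M_t^+$ for every $k$. This upper bound tends to zero in probability, because the law of $X_{-k}$ is fixed. So the event is null.

Thus for $K\ge K_0$ there is a last negative date $-k-1$ at which size is at most $K$. For that $k$,
\[
X_0\le K(M_{-k}+2U_{-k})\prod_{t=-k+1}^0M_t^+ .
\]
Take a union bound over $k$, and apply Markov's inequality with exponent $s_k$ together with \eqref{eq:ksteps}. This gives \eqref{eq:upper} with $V=C\sup_k(k+1)^{-1}\sum_{t=-k}^0\Gamma_t^C$.

For the last claim, let all $s_k$ equal a fixed $s'\in[\alpha-r,\alpha)$ with $s'>s$, and choose $K$ so that $VK^{-\vartheta}<-\lambda(s')$. The series then converges, so $\bar F(x)=O(\e^{-s'x})$.
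\end{proof}

The second lemma replaces the recent dynamics by linear ones. It shows that the resulting tail is almost log-convex.

\begin{lem}\label{lem:convex}
There are constants $\epsilon_1\in(0,1/(3v))$ and $c_1>0$ with the following property. Let
\[
m=\floor{\epsilon_1w},\qquad\tilde X=X_{-m}\prod_{t=-m+1}^0M_t,\qquad\tilde F(x)=\Pr_\eta(\tilde X>\e^x).
\]
With high probability, for all $x\ge(1-c_1)w$ and all $d\in[d_0/2,d_0]$,
\begin{gather}
\tilde F(x+\e^{-c_1w})-\e^{-(\alpha+c_1)w}\le\bar F(x)\le\tilde F(x-\e^{-c_1w})+\e^{-(\alpha+c_1)w},\label{eq:compare}\\
\tilde F(x)\le(1+C/w)\big(\tilde F(x-d)\tilde F(x+d)\big)^{1/2}+\e^{-(\alpha+c_1)w}.\label{eq:logconvex}
\end{gather}
\end{lem}
\begin{proof}
We have $1+X_t\le(1+X_{t-1})(1+M_t+U_t)$ and
\[
X_0-\tilde X=\sum_{t=-m+1}^0(X_t-M_tX_{t-1})\prod_{u=t+1}^0M_u .
\]
Hence
\[
|X_0-\tilde X|\le m(1+X_{-m})^{1-\delta}\prod_{t=-m+1}^0(1+M_t+U_t).
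\]
Choose $s\in(\alpha,\bar s)$ with $(1-\delta)s<\alpha$, and then $\theta>0$ with $s(1-\theta)\ge\alpha+2\theta$. By Lemma \ref{lem:upper} and stationarity, $\E_\eta(1+X_{-m})^{(1-\delta)s}=O_p(1)$. Also $\E((1+M_t+U_t)^s\mid\F_{t-1})\le C\Gamma_t^C$. By the ergodic theorem there is a constant $C_1$, independent of $\epsilon_1$, such that $\E_\eta|X_0-\tilde X|^s\le\e^{C_1m}$ with high probability. Fix $\epsilon_1<\min\{\theta/C_1,1/(3v)\}$. Markov's inequality gives
\[
\Pr_\eta\big(|X_0-\tilde X|>\e^{(1-\theta)w}\big)\le\e^{-(\alpha+\theta)w}.
\]
This implies \eqref{eq:compare} for any $c_1\le\theta/3$ and large $w$.

For \eqref{eq:logconvex}, mark the last $m$ steps. Let $s'\in[\alpha-r,\alpha)$ and $i\in\{0,1\}$. Giving weight $1/2$ to marked steps with bit $i$ multiplies each entry of $A_t(s')$ by at most $1-c$, where $c$ does not depend on $s'$ or $d$. Since $S_m(s')\to-\infty$,
\[
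\E_\eta(\tilde X^{s'}2^{-m_i})\le C(1-c)^m\e^{S_m(s')}\E_\eta X_{-m}^{s'}\le(1-c)^mO_p(1).
\]
Choose $c_2>0$ with $2^{c_2}(1-c)=\e^{-c_3}<1$. Then
\[
\Pr_\eta(\tilde X>\e^x,\ \min\{m_0,m_1\}\le c_2m)\le\e^{-s'x-c_3m}O_p(1).
\]
Take $s'$ close to $\alpha$ and $c_1$ small, so that $s'(1-c_1)+c_3\epsilon_1>\alpha+c_1$. The last bound is then at most $\e^{-(\alpha+c_1)w}$ with high probability.

It remains to treat the event $\min\{m_0,m_1\}>c_2m$. On $\{\tilde X>0\}$, condition on everything but the bits. Then $\log\tilde X=T+dm_1$ with $T$ and $m_*$ fixed, and $m_1$ has probabilities $p_i=\binom{m_*}{i}2^{-m_*}$. If $i$ and $m_*-i$ both exceed $c_2m$, then
\[
\frac{p_i^2}{p_{i-1}p_{i+1}}=\Big(1+\frac1i\Big)\Big(1+\frac1{m_*-i}\Big)\le\Big(1+\frac Cw\Big)^2 .
\]
Apply the Cauchy--Schwarz inequality to the sum over these $i$ and to the expectation over the conditioning variables. The expected value of $\sum_ip_i1(T+di>x)$ is at most $1+C/w$ times the geometric mean of the expected values of
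\[
\sum_ip_{i-1}1(T+di>x)\qquad\text{and}\qquad\sum_ip_{i+1}1(T+di>x).
\]
These are at most $\tilde F(x-d)$ and $\tilde F(x+d)$ respectively.
\end{proof}

We next record an expansion. By Theorem \ref{thm:wu} and the ergodic theorem,
\begin{equation}\label{eq:derivs}
\max_{k\le3\tau}|S_k'(\alpha)-vk|=O_p(\sqrt w),\qquad\max_{k\le3\tau}|S_k''(\alpha)-\sigma^2k|=o_p(w).
\end{equation}
For $u,y$ in a bounded set, put
\begin{equation}\label{eq:choice}
x=w+by,\qquad k=\floor{\tau+hu},\qquad s=\alpha+\frac{x-vk}{\sigma^2\tau}.
\end{equation}
Then $s-\alpha=O(w^{-1/3})$. The scales \eqref{eq:scales} satisfy $v^2h^2/(2\sigma^2\tau)=a$. Since $\ell_t'''$ is bounded, Taylor's theorem and \eqref{eq:derivs} give, uniformly in $u$ and $y$,
\begin{equation}\label{eq:taylor}
S_k(s)-sx=S_k(\alpha)-\alpha x-a(u-y)^2+o_p(a),\qquad S_k'(s)=x+o_p(b).
\end{equation}
The third lemma is a lower bound.

\begin{lem}\label{lem:lower}
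Fix $u\in\R$. In the notation \eqref{eq:choice}, uniformly for $y$ in a bounded set,
\[
\log\tilde F(x)\ge S_k(\alpha)-\alpha x-a(u-y)^2-o_p(a).
\]
\end{lem}
\begin{proof}
Use the law $\Q$ of Appendix \ref{app:tilt}, with $k$ and $s$ from \eqref{eq:choice}, $m$ from Lemma \ref{lem:convex}, and $d=d_0$.

\emph{Step 1: escape from small sizes.} For $H>0$, let $\mathcal E$ be the event that
\[
Y_i\ge vi/4-H\quad\text{and}\quad U_{-k+i}/M_{-k+i}\le\e^{H+\delta vi/8}\qquad\text{for }1\le i\le k-m .
\]
Put $\gamma=r/2$. By Lemma \ref{lem:cocycle}(ii), all row sums of a matrix product are comparable. It follows that
\[
\E_{\Q}\e^{-\gamma Y_i}\le C\exp\sum_{t=-k+1}^{-k+i}\big(\ell_t(s-\gamma)-\ell_t(s)\big).
\]
For large $w$, replacing $s$ with $\alpha$ changes each summand by at most $\gamma v/4$. Comparability also shows that the $\Q$-density of step $t$ given $\F_{t-1}$ is at most $C(\e^{-g_t}M_t)^s$. H\"older's inequality then gives $\E_{\Q}(U_t/M_t)^\gamma\le C\Gamma_t^C$. By Markov's inequality,
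\[
\Q(\mathcal E^c)\le C\e^{-\gamma H}\sum_{i\ge1}\Big[\exp\Big(\frac{\gamma vi}2+\sum_{t=-k+1}^{-k+i}\big(\ell_t(\alpha-\gamma)-\ell_t(\alpha)\big)\Big)+\Gamma_{-k+i}^C\e^{-\gamma\delta vi/8}\Big].
\]
The series converges almost surely by \eqref{eq:drift}. It does not involve $y$, and its law does not depend on $k$. So for large fixed $H$ we have $\Q(\mathcal E)\ge3/4$, outside a set of histories of arbitrarily small probability.

We claim that there is $K=K(H)\ge2$ such that $\mathcal E$ and $X_{-k}>K$ together imply $X_{-k+i}\ge\frac12X_{-k}\e^{Y_i}$ for all $i\le k-m$. Suppose this holds up to $i-1$. Then $X_{-k+i-1}\ge1$ if $K$ is large, and Assumption \ref{a:gibrat} gives
\[
X_{-k+i}\ge(1-\epsilon_i)M_{-k+i}X_{-k+i-1},\qquad\epsilon_i=C\e^{2H}K^{-\delta}\e^{-\delta vi/8}.
\]
For large $K$ we have $\sum_i\epsilon_i\le1/2$, and the claim follows by induction. In particular, $\tilde X\ge\e^{Y_k}$ on this event.

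\emph{Step 2: hitting the target.} Let $\mathcal G$ be generated by everything except the bits of the last $m$ steps. Then $\mathcal E\in\mathcal G$ and $Y_k=T+dm_1$, where $T$ is $\mathcal G$-measurable and $m_1$ is conditionally binomial with parameters $m_*$ and $\pi$. The variable $T+d\pi m_*=\E_{\Q}(Y_k\mid\mathcal G)$ has variance at most $Ck$. By \eqref{eq:Qmoments}, \eqref{eq:taylor} and Chebyshev's inequality, with $\Q$-probability at least $1/2$ we have simultaneously
\[
\mathcal E,\qquad m_*\ge cm,\qquad|T+d\pi m_*-x|\le o_p(b).
\]
Here the $o_p(b)$ bound depends only on the history. On this event there is an integer $i\in[0,m_*]$ with $T+di\in(x,x+d]$ and $|i-\pi m_*|\le o_p(b)$.

The method of types \citep[ch.~11]{CT2006} and the bound of relative entropy by $\chi^2$ distance give
\[
\Q(m_1=i\mid\mathcal G)\ge\frac1{m_*+1}\exp\Big(-\frac{(i-\pi m_*)^2}{m_*\pi(1-\pi)}\Big).
\]
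Since $b^2/m$ has the same order as $a$, we obtain $\Q(\mathcal E,\ x<Y_k\le x+d)\ge\e^{-o_p(a)}$.

\emph{Step 3.} Undoing the change of measure,
\[
\tilde F(x)\ge\Pr_\eta(X_{-k}>K)\,c\,\e^{S_k(s)-s(x+d)}\,\e^{-o_p(a)}.
\]
The first factor is almost surely positive by Assumption \ref{a:root}(iii), and its law does not depend on $k$. Its logarithm is therefore $O_p(1)$. Now apply \eqref{eq:taylor}.
\end{proof}

The fourth lemma combines the bounds. Let $\tilde\Phi_w$ be defined like $\Phi_w$, with $\tilde F$ in place of $\bar F$.

\begin{lem}\label{lem:limit}
The pair $(\Phi_w,\tilde\Phi_w)$ converges in distribution to $(\Phi,\Phi)$.
\end{lem}
\begin{proof}
Put $B_w(u)=(S_{\floor{\tau+hu}}(\alpha)-S_{\floor\tau}(\alpha))/a$. Since $\E\ell_0(\alpha)=0$ and $a=\kappa\sqrt h$, Theorem \ref{thm:wu} gives $B_w\Rightarrow B$ on compact intervals. Fix $R>0$ and $R'\ge2R$, and let
\[
\Psi_w(y)=\max_{|u|\le R'}\{B_w(u)-(u-y)^2\}.
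\]
All estimates below are uniform in $|y|\le R$, with $x=w+by$.

Apply Lemma \ref{lem:lower} on a fine finite grid of values of $u$, and use the asymptotic equicontinuity of $B_w$. This gives $\tilde\Phi_w\ge\Psi_w-o_p(1)$. In particular $\tilde F(x)\ge\e^{-\alpha w-o_p(w)}$, so the additive terms in \eqref{eq:compare} are negligible. Hence also $\Phi_w\ge\Psi_w-o_p(1)$.

For the upper bound, use \eqref{eq:upper} with $K=w^{1/\vartheta}$. There are $O(w)$ terms with $k\le3\tau$. In each of them the factors other than $\exp(S_k(s_k)-s_kx)$ are at most $\e^{O_p(\log w)}$, which is negligible on the scale $a$. Write $k=\tau+hu$ and consider three ranges.

\emph{Range 1: $|u|\le R'$.} Choose $s_k$ as in \eqref{eq:choice}. By \eqref{eq:taylor}, these terms sum to at most
\[
\exp\big(S_{\floor\tau}(\alpha)-\alpha x+a\Psi_w(y)+o_p(a)\big).
\]

\emph{Range 2: $|u|>R'$ and $k\le3\tau$.} Choose $s_k=\alpha+(x-vk)/(C_2\tau)$. Here $C_2$ is so large that $|s_k-\alpha|\le r$ and $3|\ell_t''|\le C_2$. Let $D=O_p(\sqrt w)$ be the first maximum in \eqref{eq:derivs}. Taylor's theorem gives
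\begin{align*}
S_k(s_k)-s_kx&\le S_k(\alpha)-\alpha x-\frac{(x-vk)^2}{2C_2\tau}+\frac{|x-vk|D}{C_2\tau}\\
&\le S_k(\alpha)-\alpha x-\frac{(x-vk)^2}{4C_2\tau}+\frac{D^2}{C_2\tau}\\
&\le S_{\floor\tau}(\alpha)-\alpha x+a\big(B_w(u)-2cu^2\big)+O_p(1),
\end{align*}
where we used $|u-y|\ge|u|/2$. Apply the maximal inequality of Theorem \ref{thm:wu} on each block $2^iR'<|u|\le2^{i+1}R'$. The probability that $B_w(u)>cu^2$ somewhere in Range 2 is then at most
\[
\sum_{i\ge0}\frac{C2^iR'}{(4^iR'^2)^2}\le\frac C{R'^3}.
\]
Off this event, Range 2 contributes at most $\exp(S_{\floor\tau}(\alpha)-\alpha x-acR'^2+o_p(a))$. Since $\Psi_w(y)\ge-R^2$, this is dominated by the bound for Range 1 when $R'$ is large.

\emph{Range 3: $k>3\tau$.} Choose $s_k=\alpha-r$. By \eqref{eq:drift}, with high probability $S_k(s_k)+Vk/w\le-rvk/2$ for all such $k$. These terms therefore sum to at most $\exp(-\alpha x-rw/2+o_p(w))$. This is negligible, because $S_{\floor\tau}(\alpha)=o_p(w)$.

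Thus $\Phi_w\le\Psi_w+o_p(1)$ outside an event of probability at most $C/R'^3$. By \eqref{eq:compare}, the same holds for $\tilde\Phi_w$. As $w\to\infty$, $\Psi_w$ converges in distribution to $\max_{|u|\le R'}\{B(u)-(u-y)^2\}$. Almost surely, this equals $\Phi(y)$ on $[-R,R]$ once $R'$ is large. The lemma follows from \citet[Theorem 3.2]{Billingsley1999}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Lemma \ref{lem:limit} gives $\Phi_w(0)=O_p(1)$, which is \eqref{eq:global}. The convergence of finite-dimensional distributions then follows from Theorem \ref{thm:wu}.

For any $u_1,\dots,u_q>0$, the probability that $\log\bar F(u_iw)+\alpha u_iw>w^{1/4}$ for some $i$ tends to $\Pr(\max_iB(u_i)>0)$. This can be made arbitrarily close to one by the choice of the $u_i$. So the limit superior in \eqref{eq:osc} is almost surely infinite. The limit inferior is treated symmetrically.

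Moments of order below $\alpha$ are finite by Lemma \ref{lem:upper}. Those of order $\alpha$ or more are infinite, because $\E_\eta X_0^\alpha\ge\e^{\alpha w}\bar F(w)$ for all $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Part (i) is contained in Lemma \ref{lem:limit}. For the rest, let $f=\log\tilde F$. On any range $|x-w|\le Rb$ we have $\tilde F(x)\ge\e^{-\alpha w-o_p(w)}$. So \eqref{eq:logconvex} gives, with high probability,
\[
f(x+d)-2f(x)+f(x-d)\ge-C/w
\]
for all such $x$ and all $d\in[d_0/2,d_0]$. Summing this inequality, for integers $1\le l=O(b)$,
\[
\frac{f(x)-f(x-ld)}l-\frac{Cl}w\le f(x+d)-f(x)\le\frac{f(x+ld)-f(x)}l+\frac{Cl}w .
\]
Fix $y$ and $\epsilon>0$, and take $l=\floor{\epsilon b/d}$. Define
\[
\mathcal T_w(x,d)=\frac ba\Big(\frac{f(x+d)-f(x)}d+\alpha\Big).
\]
The ratio $b^2/(aw)$ is constant, and $\tilde\Phi_w$ is asymptotically equicontinuous. So, uniformly in $d$ and in $x$ within distance $o(b)$ of $w+by$,
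\begin{multline*}
\frac{\tilde\Phi_w(y)-\tilde\Phi_w(y-\epsilon)}\epsilon-C\epsilon-o_p(1)\le\mathcal T_w(x,d)\\
\le\frac{\tilde\Phi_w(y+\epsilon)-\tilde\Phi_w(y)}\epsilon+C\epsilon+o_p(1).
\end{multline*}
Let $w\to\infty$ and then $\epsilon\to0$. By Lemma \ref{lem:limit} and \eqref{eq:Phiprime}, all these $\mathcal T_w(x,d)$ lie within $o_p(1)$ of $\mathcal T_w=\mathcal T_w(w+by,d_0)$. Moreover $\mathcal T_w\Rightarrow2(\xi(y)-y)$, jointly for any finite set of values of $y$.

Any real number $x'-x$ is a sum of at most $C(1+|x'-x|)$ terms $\pm d$ with $d\in[d_0/2,d_0]$. The terms can be ordered so that the partial sums stay within distance $C$ of the segment from $0$ to $x'-x$. Hence, uniformly for $x,x'$ within distance $o(b)$ of $w+by$,
\begin{equation}\label{eq:increments}
f(x')-f(x)=-\Big(\alpha-\frac ab\mathcal T_w\Big)(x'-x)+o_p(w^{-1/3})(1+|x'-x|).
\end{equation}
In particular, $f(x\pm\e^{-c_1w})-f(x)=o_p(w^{-1/3})$. By \eqref{eq:compare}, we may therefore replace $f$ with $\log\bar F$ in \eqref{eq:increments}. Taking $x=w+by$ and $x'=x+1$ gives
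\[
\alpha_{w+by}=\alpha-\frac ab\mathcal T_w+o_p(w^{-1/3}).
\]
Since $2a/b=(4\kappa^2/(\sigma^2w))^{1/3}$ and $Z$ is symmetric, (ii) follows. Substituting the last display into \eqref{eq:increments} with $y=0$ gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hill}]
Let $\chi(t)=\inf\{x:-\log\bar F(x)\ge t\}$. We may write $W_{(i)}=\chi(E_{(i)})$, where $E_{(1)}\ge\dots\ge E_{(n)}$ are the order statistics of $n$ standard exponential variables that are independent of each other and of the history.

Apply Theorem \ref{thm:local}(iii) with $r_w=w^{3/5}$. Theorem \ref{thm:global} gives $-\log\bar F(w)=\alpha w+O_p(\sqrt w)$. So with high probability $\chi(t)$ lies inside $(w-r_w,w+r_w)$ whenever $|t-\alpha w|\le2\sqrt w$. The jumps of $\log\bar F$ in that interval are $o_p(w^{-1/3})$, so $-\log\bar F(\chi(t))=t+o_p(w^{-1/3})$. Inverting (iii) and using \eqref{eq:global}, we get, uniformly for such $t$ and $t'$,
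\begin{align}
\chi(t')-\chi(t)&=(t'-t)/\alpha_w+o_p(w^{-1/3})(1+|t'-t|),\label{eq:chi1}\\
\chi(t)&=(t+\Lambda_{\floor{w/v}})/\alpha+O_p(w^{1/3}).\label{eq:chi2}
\end{align}

Take $w=L/\alpha$. Then $E_{(k+1)}=\alpha w+O_p(1)$, and the excesses $E_{(i)}-E_{(k+1)}$, $i\le k$, form an ordered standard exponential sample of size $k$. Excesses of at most $\sqrt w$ are covered by \eqref{eq:chi1}. For larger ones we use $\chi(t)\le Ct+O_p(1)$, which follows from $\E_\eta X_0^{\alpha/2}<\infty$. Their total contribution to $1/\hat\alpha$ is $O_p(w\e^{-\sqrt w})$. Therefore
\[
1/\hat\alpha=\big(1+O_p(k^{-1/2})\big)/\alpha_w+o_p(w^{-1/3}).
\]
As $k^{-1/2}=o(w^{-1/3})$, we obtain $\hat\alpha=\alpha_w+o_p(w^{-1/3})$. The limit law now follows from \eqref{eq:intro}. The stated interval has length $o_p(L^{-1/3})$ and $Z$ has no atom at zero, so its coverage tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:t}]
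Put $L=(\log n)/(q+1)$. Then $E_{(k_i)}=iL+O_p(1)$. Applying \eqref{eq:chi2} with $w=iL/\alpha$ gives
\[
W_{(k_i)}=\big(iL+\Lambda_{\floor{iL/(\alpha v)}}\big)/\alpha+O_p(L^{1/3}).
\]
Hence $\sqrt L(\Delta_i-1/\alpha)$ equals $(\alpha\sqrt L)^{-1}$ times the increment of $\Lambda$ over the $i$th of $q$ disjoint blocks of length $L/(\alpha v)$, up to $o_p(1)$. By Theorem \ref{thm:wu}, these converge to independent normal variables with variance $\kappa^2/(\alpha^3v)$. The continuous mapping theorem gives the last claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:minimax}]
Let $T=\lceil2\log n/|\log(1-p)|\rceil$ and $\mu_n=\mu_0+\nu/\sqrt T$. With probability at least $1-1/n$, every sampled unit has been reset within the last $T$ periods. On that event the sample is a function of $(g_t)_{-T<t\le0}$ and of independent variables whose law does not involve $\mu$.

The total variation distance between the laws of $(g_t)_{-T<t\le0}$ under $\mu_0$ and $\mu_n$ equals that between $N(0,1)$ and $N(1,1)$, which is below $0.39$. So the two error probabilities of any test of $\mu_0$ against $\mu_n$ sum to at least $0.61-2/n$. Since $\diff\alpha/\diff\mu=-\alpha/v\ne0$, we have $|\alpha(\mu_n)-\alpha(\mu_0)|\ge2c/\sqrt{\log n}$ for some $c>0$ and all large $n$. Apply the bound to the test that selects the value of $\alpha$ nearer to $\tilde\alpha_n$.
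\end{proof}

\subsection{Proofs of results in Section \ref{sec:application}}\label{app:proofapp}

\begin{proof}[Proof of Proposition \ref{prop:consumption}]
Write $I_t=X_t-C_t$ and $q_t=X_t/C_t$. Let $\E_t$ be the agent's expectation at date $t$, conditional on survival. Both $\E_t(1/R_{t+1})$ and $\E_t(Y_{t+1}/R_{t+1})$ are bounded by a constant $K_1$. We use three feasible perturbations of the optimal plan.

First, the agent can raise $C_t$ by $\epsilon I_t$ and multiply all later consumption by $1-\epsilon$. Optimality gives $I_t/C_t\le\beta/(1-\beta)$. So $1\le q_t\le1/(1-\beta)$, which is the lower bound in the proposition.

Second, the agent can save $\epsilon$ more and consume the proceeds next period. By Fatou's lemma and Jensen's inequality,
\[
\frac1{C_t}\ge\beta\E_t\frac{R_{t+1}}{C_{t+1}}\ge\beta\E_t\frac1{I_t+Y_{t+1}/R_{t+1}}\ge\frac\beta{I_t+K_1}.
\]
Hence $I_t\ge\beta X_t/4$ whenever $X_t\ge x_0=2K_1/\beta$.

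Third, the agent can multiply $I_t$ by $1+\epsilon$ and absorb the change in $C_{t+1}$. This is feasible for small $\epsilon$ of either sign, since $R_{t+1}I_t\le C_{t+1}/(1-\beta)$. It gives
\[
q_t-1=\beta\E_t\frac{R_{t+1}I_t}{C_{t+1}}=\beta\E_t\big(q_{t+1}(1-Y_{t+1}/X_{t+1})\big).
\]
Put $u_t=1/(1-\beta)-q_t$, which lies in $[0,\beta/(1-\beta)]$. For $X_t\ge x_0$ we have $X_{t+1}\ge\beta R_{t+1}X_t/4$, and so
\begin{equation}\label{eq:urec}
u_t=\beta\E_tu_{t+1}+\beta\E_t(q_{t+1}Y_{t+1}/X_{t+1})\le\beta\E_tu_{t+1}+K_2/X_t
\end{equation}
for a constant $K_2$.

Choose $\delta\in(0,1)$ so that $\rho=\beta(4K_1/\beta)^\delta<1$. Then choose $K$ so that $Kx_0^{-\delta}\ge\beta/(1-\beta)$ and $(1-\rho)K\ge K_2x_0^{\delta-1}$. We claim that
\[
u_t\le KX_t^{-\delta}+\beta^{i+1}/(1-\beta)\qquad\text{for all }t\text{ and all }i\ge0 .
\]
This is clear if $i=0$ or $X_t<x_0$. Otherwise it follows by induction on $i$ from \eqref{eq:urec}, because Jensen's inequality gives $\beta\E_tX_{t+1}^{-\delta}\le\rho X_t^{-\delta}$. Letting $i\to\infty$, we conclude that
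\[
C_t/X_t-(1-\beta)=(1-\beta)u_t/q_t\le KX_t^{-\delta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:wealth}]
Set $M_t=\beta D_tR_t$, $U_t=KR_t+Y_t$, $g_t=\nu e_t$ and $\Gamma_t=\e^{|g_t|}$. Assumption \ref{a:markov} holds by construction, and Proposition \ref{prop:consumption} gives Assumption \ref{a:gibrat}. Assumption \ref{a:reg} holds for every $\bar s$, because the idiosyncratic shocks are normal and $(\omega_t,J_t)$ takes finitely many values.

The convex function $\lambda(s)$ tends to $\log(1-p)<0$ as $s\downarrow0$ and to infinity as $s\to\infty$. So it has a unique positive root. The matrix $\e^{-zg_t}A_t(z)$ is a function of $\omega_t$ and is therefore weakly dependent. Wealth has unbounded support because $X_t\ge Y_t$. Thus Assumption \ref{a:root} holds.

Finally, $\Lambda_k$ is the sum of $\alpha\nu\sum_{t=-k+1}^0e_t$ and a function of the independent sequence $(\omega_t)$. Hence $\kappa^2\ge\alpha^2\nu^2$.
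\end{proof}

\end{document}
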